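\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bA}{\mathbb A}
\newcommand{\bc}{\mathbf c}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sN}{\mathsf N}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\od}{\mathring d}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Global solutions and blow-up for nematic electrolytes]{Nematic electrolytes: global well-posedness in two dimensions and blow-up in three}
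\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Nernst--Planck--Poisson--Ericksen--Leslie system in a bounded domain, with a director of unit length, general Leslie stress and a permittivity that depends on the director. Du, Lee and Simonett constructed local strong solutions of this system. We prove that in two dimensions these solutions are global for data of any size. More generally, every initial state of finite energy has a unique global weak solution, which is strong for positive times and converges to a single equilibrium. Parodi's relation is not required, and the number of species, their valences and their diffusion matrices are arbitrary. In three dimensions we show that, in every domain and for all admissible coefficients, some smooth solutions blow up in arbitrarily short time.
\end{abstract}

\maketitle

\section{Introduction}

We study the global behavior of a model for ions dissolved in a nematic liquid crystal. It goes back to Calderer, Golovaty, Lavrentovich and Walkington \cite{CGLW}, and we take it in the form analyzed by Du, Lee and Simonett \cite{DLS1}. Let $\Omega\subset\R^n$, $n\in\{2,3\}$, be bounded, smooth and connected, with outer unit normal $\nu$. The unknowns are
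\begin{itemize}
\item the concentrations $\bc=(c_1,\dots,c_N)$ of ions with valences $z_k\in\R$,
\item the electrostatic potential $\Phi$,
\item the velocity $v$ and the pressure $\pi$,
\item the director $d$, with values in $\Sp^{n-1}$.
\end{itemize}
They satisfy
\begin{equation}\label{PDE}
\left\{\begin{aligned}
\pa_tc_k+v\cdot\na c_k&=\dv(c_k\cD_k\na\mu_k)&&\text{in }\Omega,\\
-\dv(\ve(d)\na\Phi)&=\rho&&\text{in }\Omega,\\
\pa_tv+v\cdot\na v+\na\pi&=\dv\big(\sigma_L-\na d\odot\na d+(\na\Phi\otimes\na\Phi)\ve(d)\big)&&\text{in }\Omega,\\
\gamma_1\od+\gamma_2P(d)D(v)d&=\Delta d+|\na d|^2d+\ve_aP(d)(\na\Phi\otimes\na\Phi)d&&\text{in }\Omega,\\
\dv v&=0,\quad |d|=1&&\text{in }\Omega,\\
\nu\cdot(c_k\cD_k\na\mu_k)&=0,\quad\Phi=0,\quad v=0,\quad\pa_\nu d=0&&\text{on }\pa\Omega.
\end{aligned}\right.
\end{equation}
Here
\begin{itemize}
\item $\rho=\sum_kz_kc_k$ and $\mu_k=\ln c_k+z_k\Phi$;
\item the $\cD_k$ are constant matrices, not necessarily symmetric, with $\cD_k\xi\cdot\xi\ge\alpha|\xi|^2$ for some $\alpha>0$;
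\item $\ve(d)=\ve_\perp{\rm I}+\ve_ad\otimes d$, $P(d)={\rm I}-d\otimes d$ and $[\na d\odot\na d]_{ij}=\pa_id\cdot\pa_jd$;
\item $D=D(v)$ and $W=W(v)$ are the symmetric and the skew part of $\na v$, and $\od=\pa_td+v\cdot\na d-Wd$;
\item the Leslie stress is
\[
\sigma_L=\alpha_1(Dd\cdot d)d\otimes d+\alpha_2\od\otimes d+\alpha_3d\otimes\od+\alpha_4D+\alpha_5Dd\otimes d+\alpha_6d\otimes Dd .
\]
\end{itemize}
We put $\gamma_1=\alpha_3-\alpha_2$, $\gamma_2=\alpha_6-\alpha_5$, $\beta=\alpha_5+\alpha_6$. Our standing hypotheses are those of \cite{DLS1}:
\begin{equation}\label{coeff}
\ve_\perp>0,\quad\ve_a\ge0,\quad\gamma_1>0,\quad\alpha_4>0,\quad\alpha_1\ge0,\quad4\beta\gamma_1>(\gamma_2+\alpha_2+\alpha_3)^2 .
\end{equation}
For $n=2$ they can be relaxed, see Remark~\ref{rem:coeff}. As $\Phi$ is determined by $(\bc,d)$, we call $z=(\bc,v,d)$ the state of the system.

\medskip
The planar theory of the two subsystems is well developed. For the Nernst--Planck--Poisson equations with constant permittivity, with or without a Newtonian fluid, global solutions and their convergence were obtained in \cite{BHN,BFS,CI}. For the Ericksen--Leslie equations in $\R^2$, global weak solutions were constructed in \cite{HLW}, and their uniqueness was studied in \cite{LTX}. A director with values in $\Sp^1$ cannot form harmonic bubbles. This was used to obtain global strong solutions in \cite{GHLL} for the simplified system, and by Q.~Wu \cite{Wu} for general Leslie stress on the torus, under Parodi's relation and with a constant magnetic field. In \cite{Wu}, as in \cite{WXL}, convergence to equilibrium is derived from a \L ojasiewicz--Simon inequality. In three dimensions, Huang, Lin, Liu and Wang \cite{HLLW} proved blow-up for the simplified system with Dirichlet data by means of Hopf maps of small energy, an idea related to that of Chen and Ding \cite{CD}.

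Less is known about the coupled system. A priori estimates and weak sequential stability for a relaxed model were proved in \cite{FRSZ}. The main theorem of \cite{DLS1}, which builds on the linear theory of Hieber and Pr\"uss \cite{HP}, gives a strong solution of \eqref{PDE} on a maximal interval $[0,T_+(z^0))$, for compatible data with $\bc^0,v^0\in C^1$ and $d^0\in C^2$ in suitable Sobolev spaces. Global existence and approach to the set of equilibria are shown there under the assumption that the solution stays bounded in such a space. In \cite{DLS2} the same authors construct global weak solutions on the two-dimensional torus, for bounded concentrations and $\Sp^2$-valued directors, without a uniqueness statement. We do not consider that variant. As in \cite{DLS1}, the director is planar when $n=2$.

\medskip
We show that the solutions of \cite{DLS1} are all global if and only if $n=2$, and that in this case the problem is well-posed in the energy space. More precisely:
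\begin{itemize}
\item If $n=2$, then for all data with $0\le c_k^0\in L\ln L$, $v^0\in L_{2,\sigma}$ and $d^0\in H^1(\Omega;\Sp^1)$ there is exactly one global weak solution of finite energy and dissipation. It is strong for $t>0$, with bounds that depend only on the initial energy. In particular $T_+(z^0)=\infty$ (Theorem~\ref{thm:main}).
\item If $n=2$, then every solution converges to a single equilibrium. The rate is at least algebraic, and it is exponential if the total charge is zero (Theorem~\ref{thm:conv}).
\item If $n=3$, then $T_+(z^0)$ can be arbitrarily small for smooth data with $c_k^0>0$, $v^0=0$, and $\|\bc^0\|_{L_\infty}+\|\na d^0\|_{L_2}$ arbitrarily small (Theorem~\ref{thm:blowup}).
\end{itemize}

The planar problem is energy-critical in all unknowns. The energy controls the permittivity only in $H^1$, so the usual $H^2$-estimate for $\Phi$ is not uniform. In turn, the $H^2$-estimate for $d$ requires $\na\Phi\in L_4$. We break this circle in Lemma~\ref{lem:key} by showing that the entropy prevents the electric energy from concentrating. At the next level of regularity, the no-slip condition prevents us from differentiating in space, and without Parodi's relation the viscous form is not symmetric. We therefore differentiate in time and derive a scale-invariant differential inequality (Proposition~\ref{pro:smooth}). Together with Hardy's inequality, the resulting estimate near $t=0$ also gives uniqueness. In three dimensions the Neumann condition does not preserve the Hopf invariant, so the obstruction of \cite{HLLW} is not available. We find an obstruction in a three-parameter family of initial data instead.

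\medskip\noindent
\textbf{Notation:} We write $\|\cdot\|_q$ for the norm of $L_q(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, and $\int=\int_\Omega dx$. The Sobolev spaces are $H^m_q$, with $H^m=H^m_2$, and $W^s_q$ are the Slobodeckij spaces. Further, $V=\{v\in H^1_0:\dv v=0\}$, $L_{2,\sigma}$ is its closure in $L_2$, and $H^2_N=\{u\in H^2:\pa_\nu u=0\}$. We use $[\na v]_{ij}=\pa_jv_i$, take divergences along rows, and write $u_t=\pa_tu$. For $n=2$, $d^\perp=(-d_2,d_1)$. The positive constants $C$ and $\kappa$ may change from line to line. Elliptic estimates are collected in Appendix~\ref{app:A}.

\section{The reformulated system}

Let $|d|=1$, $H\in\R^n$, and let $F\in\R^{n\times n}$ have symmetric part $D$ and skew part $W$. With $\sN=\gamma_1^{-1}P(d)(H-\gamma_2Dd)$ we define the linear maps
\begin{align*}
\sS(d)[F,H]&=\tfrac{\alpha_4}2F+\alpha_1(Dd\cdot d)d\otimes d+\alpha_2\sN\otimes d+\alpha_3d\otimes\sN\\
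&\quad+\alpha_5Dd\otimes d+\alpha_6d\otimes Dd,\\
\sT(d)[F,H]&=\sN+Wd+\gamma_1^{-1}(H\cdot d)d .
\end{align*}
Note that $\sT(d)[0,H]=\gamma_1^{-1}H$.

\begin{lemma}\label{lem:coer}
There is $\kappa>0$ such that for all $d,F,H$ as above
\[
\sS(d)[F,H]:F+\sT(d)[F,H]\cdot H\ge\kappa(|F|^2+|H|^2).
\]
\end{lemma}

\begin{proof}
Put $b=P(d)Dd$, so that $P(d)H=\gamma_1\sN+\gamma_2b$. The terms containing $Wd$ cancel, and the left-hand side equals
\[
\tfrac{\alpha_4}2|F|^2+(\alpha_1+\beta)(Dd\cdot d)^2+\gamma_1^{-1}(H\cdot d)^2+\Big[\gamma_1|\sN|^2+(\gamma_2+\alpha_2+\alpha_3)\sN\cdot b+\beta|b|^2\Big].
\]
By \eqref{coeff}, $\alpha_1+\beta\ge0$ and the bracket is positive definite in $(\sN,b)$.
\end{proof}

We set
\begin{gather*}
g=\ve_a(\na\Phi\cdot d)P(d)\na\Phi,\qquad h=\Delta d+|\na d|^2d+g,\qquad j_k=2\na\sqrt{c_k}+z_k\sqrt{c_k}\na\Phi,\\
\Sigma=\na d\odot\na d-(\na\Phi\otimes\na\Phi)\ve(d)-\tfrac12\big(|\na d|^2-\ve(d)\na\Phi\cdot\na\Phi\big){\rm I}.
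\end{gather*}
Since $h\cdot d=0$ and $2\dv D(v)=\Delta v$, the evolution equations in \eqref{PDE} become, after a change of the pressure,
\begin{equation}\label{sys1}
\left\{\begin{aligned}
\pa_tc_k&=\dv J_k,\qquad J_k:=\sqrt{c_k}\,\cD_kj_k-c_kv,\\
v_t+\na\pi&=\dv\big(\sS(d)[\na v,h]-v\otimes v-\Sigma\big),\\
d_t+v\cdot\na d&=\sT(d)[\na v,h],
\end{aligned}\right.
\end{equation}
with $\nu\cdot J_k=0$ on $\pa\Omega$. Let $U=(v,\na d,\na\Phi)$. The last two equations can be written as
\begin{equation}\label{sys2}
v_t+\na\pi=\dv\big(\sS(d)[\na v,\Delta d]+R_1\big),\qquad d_t=\sT(d)[\na v,\Delta d]+R_2,
\end{equation}
where $R_1,R_2$ are quadratic forms in $U$ whose coefficients are polynomials in $d$. In particular
\begin{equation}\label{pointwise}
|d_t|\le C(|\na U|+|U|^2),\qquad|\na R_i|\le C(|U||\na U|+|U|^3).
\end{equation}

Next we recall the local theory. For $p>n+2$ and $\frac12+\frac{n+2}{2p}<\mu\le1$ let
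\[
X_{p,\mu}=W^{2\mu-2/p}_p(\Omega;\R^N)\times W^{2\mu-2/p}_p(\Omega;\R^n)\times W^{1+2\mu-2/p}_p(\Omega;\R^n).
\]
This space embeds into $C^1\times C^1\times C^2$. Let $\cM_{p,\mu}$ consist of all $z\in X_{p,\mu}$ that satisfy the last two lines of \eqref{PDE}, with $c_k\ge0$ and $m_k:=\int c_k>0$.

\begin{theorem}[{\cite[Theorem 4.1]{DLS1}}]\label{thm:local}
For each $z^0\in\cM_{p,\mu}$, problem \eqref{PDE} has a unique maximal solution on $[0,T_+(z^0))$ in the class of weighted maximal $L_p$-regularity. It belongs to
\[
C^\infty((0,T_+);H^2_p\times H^2_p\times H^3_p)\cap C^\omega((0,T_+);X_{p,\mu}).
\]
These solutions form a local semiflow: $T_+$ is lower semicontinuous, and $(t,z^0)\mapsto z(t)\in X_{p,\mu}$ is continuous for $0\le t<T_+(z^0)$.
\end{theorem}

For $t>0$, Schauder theory shows that $c_k$ is a classical solution of a linear parabolic problem. The maximum principle and Hopf's lemma thus give $c_k(t)>0$ on $\bar\Omega$. The masses $m_k$ are conserved, and $T_+$ does not change if $\mu$ is decreased. By a \emph{strong solution} on $(0,T)$ we mean a solution in $C^\infty((0,T);H^2_p\times H^2_p\times H^3_p)$ with $c_k>0$ on $\bar\Omega$.

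We also use the underlying linear result \cite[Proposition 3.4]{DLS1}, see also \cite{HP}. Let $\tilde d$ lie in a compact subset of $C^1(\bar\Omega;\Sp^{n-1})$, let $I$ be an interval of length at most one, and suppose
\[
u_t+\na\pi=\dv\sS(\tilde d)[\na u,\Delta\varphi]+f_1,\qquad\dv u=0,\qquad\varphi_t=\sT(\tilde d)[\na u,\Delta\varphi]+f_2 ,
\]
with $u=0$, $\pa_\nu\varphi=0$ on $\pa\Omega$ and zero initial values. Then, with a uniform constant,
\begin{equation}\label{MR}
\|(u,\varphi)\|_{H^1_p(I;L_p\times H^1_p)\cap L_p(I;H^2_p\times H^3_p)}\le C\|(f_1,f_2)\|_{L_p(I;L_p\times H^1_p)} .
\end{equation}
(The operator in \cite{DLS1} is the principal part of this one. The remaining terms are of lower order.)

The energy and the dissipation of a state are
\begin{align*}
E(z)&=\int\Big(\tfrac12|v|^2+\tfrac12|\na d|^2+\sum_kc_k\ln c_k+\tfrac12\ve(d)\na\Phi\cdot\na\Phi\Big),\\
\Gamma(z)&=\|\na v\|^2+\|h\|^2+\sum_k\|j_k\|^2 .
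\end{align*}
The next result is essentially \cite[Proposition 5.1]{DLS1}. A short proof is given in Appendix~\ref{app:B}.

\begin{proposition}\label{pro:energy}
Strong solutions satisfy $\frac d{dt}E+\kappa\Gamma\le0$ and
\begin{equation}\label{stress}
\dv\Sigma=(\na d)^\top h+\rho\na\Phi .
\end{equation}
\end{proposition}

\section{A priori estimates in the plane}\label{sec:apriori}

In Sections \ref{sec:apriori}--\ref{sec:long} we assume $n=2$. The \emph{energy space} $\cF$ consists of all $z$ with
\[
c_k\ge0,\quad c_k\ln c_k\in L_1,\quad m_k>0,\quad v\in L_{2,\sigma},\quad d\in H^1(\Omega;\Sp^1).
\]
The inequality $ab\le a\ln(e+a)+e^b$, applied with $a=|f|$ and $b=K|\phi|$, and Trudinger's inequality give for every $K\ge1$
\begin{equation}\label{trud}
\sup_{\|\phi\|_{H^1}\le1}\int|f\phi|\le\frac1K\int|f|\ln(e+|f|)+C_K\,|\{f\ne0\}|^{1/2}.
\end{equation}
Hence $\Phi\in H^1_0$ and $E(z)<\infty$ for $z\in\cF$. We say that $z\in\cF$ has \emph{finite dissipation} if $v\in V$, $\sqrt{c_k}\in H^1_1$, $j_k\in L_2$, and there is $h\in L_2$ with
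\begin{equation}\label{weak-h}
\int h\cdot\phi=\int\big(-\na d:\na\phi+(|\na d|^2d+g)\cdot\phi\big),\qquad\phi\in H^1\cap L_\infty .
\end{equation}
In this section $M$ is an upper bound for $E$, and constants depend only on $M$, $\Omega$ and the coefficients unless stated otherwise. Thus
\[
\|U\|+\sum_k\int c_k\ln(e+c_k)\le C.
\]
We shall often use
\[
\|f\|_4^2\le C\|f\|\|f\|_{H^1},\qquad\|f\|_6^3\le C\|f\|\|f\|_{H^1}^2,\qquad\|f\|_\infty^2\le C\|f\|\|f\|_{H^2}.
\]

\begin{lemma}\label{lem:key}
Let $z\in\cF$ have finite dissipation and $E(z)\le M$. Then $\sqrt{c_k}\in H^1$, $d\in H^2_N$, $\Phi\in H^2$, and
\begin{gather}
\|\Phi\|_{H^2}\le C(\|\bc\|+\|d\|_{H^2}),\label{Phi-H2}\\
\|U\|_{H^1}^2+\|\bc\|^2+\sum_k\|\sqrt{c_k}\|^2_{H^1}\le C(1+\Gamma(z)).\label{key}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: regularity.} The function $s=\min\{\sqrt{c_k},L\}$ satisfies $|\na s|\le|j_k|+Cs|\na\Phi|$. For $1<q<2$ and $q^*=2q/(2-q)$, Sobolev's inequality gives
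\[
\|s\|_{q^*}\le C_q\big(\|j_k\|+(1+K)\|s\|+\|s\|_{q^*}\|(|\na\Phi|-K)_+\|\big).
\]
We absorb the last term by choosing $K$ large, and let $L\to\infty$. So $c_k$ lies in every $L_r$, $r<\infty$. Since $H^1\subset VMO$, \eqref{VMO} shows that the same is true of $\na\Phi$. Hence $\sqrt{c_k}\in H^1$ and $g\in L_2$.

Let $w=(\na d)^\top d^\perp$, so that $\pa_id=w_id^\perp$. Then ${\rm curl}\,w=2\det\na d=0$. Testing \eqref{weak-h} with scalar multiples of $d^\perp$ gives $\dv w=(h-g)\cdot d^\perp$ and $w\cdot\nu=0$. Therefore $w\in H^1$ and $\|w\|_{H^1}\le C(\|h-g\|+\|w\|)$. As $|\na^2d|\le|\na w|+|w|^2$ and $\|w\|_4^2\le C\|w\|_{H^1}$, we get $d\in H^2_N$ and
\begin{equation}\label{d-H2}
\|d\|_{H^2}\le C(1+\|h\|+\|\na\Phi\|_4^2).
\end{equation}
Now $\ve(d)\in H^1_4$, so $\Phi\in H^2$. By Lemma~\ref{lem:ell}(a),
\[
\|\Phi\|_{H^2}\le C(\|\bc\|+\|\na d\|_4\|\na\Phi\|_4)\le C\big(\|\bc\|+\|d\|_{H^2}^{1/2}\|\Phi\|_{H^2}^{1/2}\big),
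\]
which proves \eqref{Phi-H2}.

\emph{Step 2: the electric energy does not concentrate.} Split $\rho=\rho'+\rho''$ with $\rho''=\rho\,1_{\{|\rho|>L\}}$, and split $\Phi=\Phi'+\Phi''$ accordingly. By \eqref{trud}, $\|\na\Phi''\|\le C/K+C_KL^{-1/2}$. By \eqref{meyers}, $\|\na\Phi'\|_q\le CL$ for some $q>2$. So for each $\eta>0$ there is $L'=L'(\eta,M)$ with
\[
\|(|\na\Phi|-L')_+\|^2+\sum_k\|(\sqrt{c_k}-L')_+\|^2\le\eta .
\]
For the second term we used the entropy bound. Let $A$ denote the left-hand side of \eqref{key}. Applying $\|f\|_4^4\le C\|f\|^2\|f\|^2_{H^1}$ to these truncations, as is done for the concentrations in \cite{BHN}, we find
\[
\|\na\Phi\|_4^4+\|\bc\|^2\le C\eta A+C_\eta .
\]
On the other hand, $\|\na\sqrt{c_k}\|^2\le C(\|j_k\|^2+\|\bc\|^2+\|\na\Phi\|_4^4)$. Together with \eqref{d-H2} and \eqref{Phi-H2} this gives $A\le C(1+\Gamma+\|\bc\|^2+\|\na\Phi\|_4^4)$. Taking $\eta$ small proves \eqref{key}.
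\end{proof}

For a strong solution we put $G=1+\Gamma$ and
\begin{gather*}
Q=1+\|\na v\|^2+\|\Delta d\|^2+\|\bc\|^2,\qquad Y=Q^2+\|v_t\|^2+\|\na d_t\|^2,\qquad y=\|\bc_t\|^2,\\
\Lambda=(Y^{3/2}+y)^{1/6}.
\end{gather*}
The powers are chosen so that $\Lambda\ge1$ scales like an inverse length.

\begin{proposition}\label{pro:smooth}
Let $z$ be a strong solution on $(0,T)$ with $E(z(t))\le M$. Then
\begin{equation}\label{ell-bounds}
\|U\|_{H^1}\le C\Lambda,\qquad\|U\|_{H^2}+\|U_t\|+\|\bc\|_\infty\le C\Lambda^2,\qquad\|\bc\|_{H^2}\le C\Lambda^3,
\end{equation}
and for $0<t<T$ and $0<s\le\min\{1,t\}$,
\begin{equation}\label{smooth}
\Lambda(t)^4\le\frac C{s^2}\int_{t-s}^tG\,d\tau\le\frac C{s^2}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: estimates at a fixed time.} By Lemma~\ref{lem:key}, $\|U\|^2_{H^1}\le CQ\le C\min\{\Lambda^2,G\}$. Hence $\|U\|_4^2\le C\Lambda$ and $\|U\|_6^3\le C\Lambda^2$. The $H^2$-estimate for the operator $\dv(\cD_k\na\,\cdot\,)$ with conormal boundary data gives
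\begin{align*}
\|\bc\|_{H^2}&\le C\big(\|\bc_t\|+\|\bc\|+\|U\|_4\|\na\bc\|_4+\|\bc\|_\infty\|U\|_{H^1}\big)\\
&\le C\big(\Lambda^3+\Lambda^{3/4}\|\bc\|_{H^2}^{3/4}+\Lambda^{3/2}\|\bc\|_{H^2}^{1/2}\big).
\end{align*}
Thus $\|\bc\|_{H^2}\le C\Lambda^3$, and by interpolation $\|\bc\|_{H^1}+\|\bc\|_\infty\le C\Lambda^2$. Next we apply Lemma~\ref{lem:mixed} to \eqref{sys2} and Lemma~\ref{lem:ell}(b) to $\Phi$. With \eqref{pointwise} we obtain
\[
\|U\|_{H^2}\le C\big(\Lambda^2+\|U\|_4\|\na U\|_4+\|U\|_6^3\big)\le C\big(\Lambda^2+\Lambda\|U\|_{H^2}^{1/2}\big).
\]
It follows that
\[
\|U\|_{H^2}\le C\Lambda^2,\qquad\|U\|_\infty\le C\Lambda,\qquad\|\na U\|_4^2+\|U\|_8^4\le C\Lambda^3 .
\]
Differentiating the Poisson equation in time and testing with $\Phi_t$ gives
\[
\|\na\Phi_t\|\le C\Big(\sum_k\|J_k\|+\|d_t\|\|U\|_\infty\Big)\le C\Lambda^2,
\]
because $\|J_k\|\le C(\|\na\bc\|+\|\bc\|\|U\|_\infty)$ and $\|d_t\|\le C\Lambda$. This proves \eqref{ell-bounds}.

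\emph{Step 2: velocity and director.} Differentiating \eqref{sys2} in time, we see that $(v_t,d_t)$ solves a system of the same form with remainders $R_i'$, where
\[
|R_i'|\le C\big(|d_t|(|\na U|+|U|^2)+|U||U_t|\big),\qquad\text{so}\qquad\|R_i'\|\le C\Lambda^3 .
\]
We test with $v_t$ and $-\Delta d_t$. With $Z=\|\na v_t\|^2+\|\Delta d_t\|^2$, Lemma~\ref{lem:coer} yields
\[
\tfrac d{dt}\big(\|v_t\|^2+\|\na d_t\|^2\big)+\kappa Z\le C\Lambda^6 .
\]
Moreover, $Q'=2\int(-\Delta v\cdot v_t-\na\Delta d:\na d_t+\bc\cdot\bc_t)\le C\Lambda^4$. Hence $Y'+\kappa Z\le C\Lambda^6$. Testing the undifferentiated system \eqref{sys2} with $v_t$ and $-\Delta d_t$ gives
\[
\|v_t\|^2+\|\na d_t\|^2\le C(\|\na U\|+\|U\|_4^2)Z^{1/2}\le C(GZ)^{1/2}.
\]
Since also $Q^4\le CG\Lambda^6$, we have $Y^2\le CG(Z+\Lambda^6)$. Therefore
\begin{equation}\label{Y}
Y'+\kappa Y^2/G\le C\Lambda^6 .
\end{equation}

\emph{Step 3: concentrations.} Differentiating $\pa_tc_k=\dv J_k$ and $\nu\cdot J_k=0$ in time and testing with $\pa_tc_k$, we get
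\[
y'+\alpha\|\na\bc_t\|^2\le C\big(y\|U\|^2_\infty+\|\bc\|_\infty^2\|U_t\|^2\big)\le C\Lambda^8 .
\]
Furthermore $y=-\sum_k\int J_k\cdot\na\pa_tc_k$ and
\[
\|J_k\|\le C\big(\|\bc\|_\infty^{1/2}\|j_k\|+\|\bc\|\|v\|_\infty\big)\le C\Lambda G^{1/2}.
\]
Hence
\begin{equation}\label{y}
y'+\kappa y^2/(\Lambda^2G)\le C\Lambda^8 .
\end{equation}

\emph{Step 4.} Multiply \eqref{Y} by $\frac32Y^{1/2}$ and add \eqref{y}. As $Y^{1/2}\le\Lambda^2$ and $Y^3+y^2\ge\Lambda^{12}/2$, this gives
\[
(\Lambda^6)'+\kappa\Lambda^{10}/G\le C\Lambda^8\le\tfrac\kappa2\Lambda^{10}/G+CG\Lambda^6 .
\]
So $u=\Lambda^{-4}$ satisfies $u'+CGu\ge\kappa/G$. By Proposition~\ref{pro:energy}, $\int_{t-s}^tG\le C$. Therefore
\[
u(t)\ge\kappa\int_{t-s}^t\frac{d\tau}G\ge\kappa s^2\Big(\int_{t-s}^tG\,d\tau\Big)^{-1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{pro:Lp}
Under the hypotheses of Proposition~\ref{pro:smooth}, for every $\tau>0$,
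\[
\|z(t)\|_{X_{p,1}}\le C(M,\tau,p),\qquad\tau\le t<T .
\]
\end{proposition}

\begin{proof}
On $[\tau/2,T)$ the function $(\bc,d,U)$ is bounded in $H^2$ and Lipschitz continuous in time with values in $L_2$. Hence it is H\"older continuous of exponent $1/2$ with values in $C(\bar\Omega)$. Also, $d(t)$ stays in a fixed compact subset of $C^1(\bar\Omega;\Sp^1)$. All these bounds depend only on $M$ and $\tau$.

Let $I=[t_0,t_0+\delta]\subset[\tau/2,T)$ and $\chi(t)=(t-t_0)/\delta$. Then $\chi(v,d)$ solves the linear problem of \eqref{MR} with $\tilde d=d(t_0)$. The right-hand side has two parts. The first is $\chi'(v,d)+\chi(\dv R_1,R_2)$, which is bounded in $L_p\times H^1_p$ by $C/\delta$. The second comes from freezing the coefficients, and its norm is at most
\[
C\sup_I\|d-d(t_0)\|_{C^1}\|\chi(v,d)\|_{L_p(I;H^2_p\times H^3_p)}\le C\delta^{1/2}\|\chi(v,d)\|_{L_p(I;H^2_p\times H^3_p)} .
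\]
We fix $\delta\le\tau/2$ so small that it can be absorbed. The trace theorem then bounds $(v,d)(t_0+\delta)$.

The function $\chi c_k$ solves a conormal problem for $\pa_t-\dv(\cD_k\na\,\cdot\,)$. Its right-hand side $\chi'c_k+\chi\dv(z_kc_k\cD_k\na\Phi-c_kv)$ is bounded in $L_p$. Its boundary datum $-\chi z_kc_k\,\nu\cdot\cD_k\na\Phi$ vanishes at $t_0$ and is bounded in
\begin{multline*}
C^{1/2}(I;C(\pa\Omega))\cap L_\infty(I;W^{1-1/p}_p(\pa\Omega))\\
\subset W_p^{1/2-1/2p}(I;L_p(\pa\Omega))\cap L_p(I;W_p^{1-1/p}(\pa\Omega)).
\end{multline*}
Maximal $L_p$-regularity \cite[Theorem 6.3.2]{PS} bounds $c_k(t_0+\delta)$ in $W^{2-2/p}_p$.
\end{proof}

\section{Global existence, uniqueness and regularity of solutions}

\begin{definition}\label{def:weak}
A \emph{weak solution} on $(0,T)$ with initial value $z^0\in\cF$ is a measurable function $z$ such that $z(t)\in\cF$ has finite dissipation for almost every $t$,
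\[
E(z)\in L_\infty(0,T),\qquad\Gamma(z)\in L_1(0,T),
\]
and \eqref{sys1} holds together with $z(0)=z^0$ in the sense of distributions. The test functions are taken from $C_c^\infty([0,T)\times\bar\Omega)$ for $c_k$ and $d$, and are solenoidal fields in $C_c^\infty([0,T)\times\Omega)$ for $v$.
\end{definition}

No energy inequality is required. For $T<\infty$, Lemma~\ref{lem:key} shows that every weak solution satisfies
\begin{equation}\label{class}
\begin{gathered}
U\in L_\infty(0,T;L_2)\cap L_2(0,T;H^1)\subset L_4((0,T)\times\Omega),\\
\bc\in L_2((0,T)\times\Omega)\cap L_4(0,T;L_{4/3}),\qquad\na c_k,\,J_k\in L_{4/3}((0,T)\times\Omega).
\end{gathered}
\end{equation}
Hence \eqref{sys2} holds with $v_t\in L_2(0,T;V')$ and $d_t\in L_2(0,T;L_2)$. In particular $(v,d)\in C([0,T];L_2\times H^1)$, and $\bc$ is continuous in time with values in the space of distributions.

\begin{theorem}\label{thm:main}
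Let $n=2$ and assume \eqref{coeff}. For every $z^0\in\cF$ there is a weak solution $z$ on $(0,\infty)$ with initial value $z^0$. Every weak solution on an interval $(0,T)$ with this initial value coincides with $z$. Moreover, the following holds for every $p>4$.
\begin{itemize}
\item $z$ is a strong solution on $(0,\infty)$, it is analytic in $t>0$ with values in $X_{p,1}$, and $E(z(t))\le E(z^0)$.
\item If $E(z^0)\le M$, then for all $t,\tau>0$
\[
\|U(t)\|_{H^2}+\|\bc(t)\|_\infty\le C(M)(1+t^{-1}),\qquad\sup_{t\ge\tau}\|z(t)\|_{X_{p,1}}\le C(M,\tau,p).
\]
\item If $z^0_i\to z^0$ in the sense of distributions and $\sup_iE(z_i^0)<\infty$, then $z_i(t)\to z(t)$ in $X_{p,1}$, locally uniformly in $t>0$.
\item If $z^0\in\cM_{p,\mu}$, then $T_+(z^0)=\infty$, and $z$ is the solution of Theorem~\ref{thm:local}.
\end{itemize}
\end{theorem}

\begin{proof}
We fix $p$ and $\mu<1$, so that $X_{p,1}$ embeds compactly into $X_{p,\mu}$.

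\emph{Step 1: regular data.} Let $z^0\in\cM_{p,\mu}$. By Propositions \ref{pro:energy} and \ref{pro:Lp}, the orbit of $z^0$ is relatively compact in $\cM_{p,\mu}$. The lower semicontinuous function $T_+$ has a positive minimum on its closure. Thus $T_+(z^0)=\infty$.

\emph{Step 2: compactness.} Let $z_i$ be weak solutions that are strong on $(0,\infty)$, with $E(z_i(t))\le M$. Suppose that $z_i^0\to z^0\in\cF$ in the sense of distributions. The masses converge, by uniform integrability. By Propositions \ref{pro:smooth} and \ref{pro:Lp} and the Arzel\`a--Ascoli theorem, a subsequence converges in $X_{p,\mu}$, locally uniformly in $t>0$. By Step 1 and the continuity of the semiflow, the limit $z$ is a strong solution on $(0,\infty)$. It satisfies $E(z(t))\le M$, and hence $\Gamma(z)\in L_1(0,\infty)$. The norms in \eqref{class} are bounded uniformly in $i$. So the contribution of a short interval $(0,\tau)$ to the weak formulation is uniformly small, and $z$ is a weak solution with initial value $z^0$.

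\emph{Step 3: existence.} Let $z^0\in\cF$. By Lemma~\ref{lem:data}(b) there are smooth $z_i^0\in\cM_{p,\mu}$ with $z_i^0\to z^0$ in $L_1\times L_2\times H^1$ and $E(z_i^0)\to E(z^0)$. Steps 1 and 2 give a weak solution $z$ that is strong for $t>0$ and satisfies $E(z(t))\le E(z^0)$. The bounds in the theorem follow from Propositions \ref{pro:smooth} and \ref{pro:Lp}. Taking $s=t$ in \eqref{smooth}, we also get
\begin{equation}\label{kato}
\lim_{t\to0}\,t\,\|U(t)\|^2_{H^1}=0 .
\end{equation}

\emph{Step 4: uniqueness.} Let $\tilde z$ be any weak solution with the same initial value. We write $\delta f=\tilde f-f$ for differences and $\|\cdot\|_{q,r}$ for the norm of $L_q(0,T;L_r)$, where $T\le1$. By \eqref{class} the quantities
\begin{align*}
A&=\|(\delta v,\na\delta d)\|_{L_\infty(0,T;L_2)\cap L_2(0,T;H^1)}+\|\pa_t\delta d\|_{2,2},\\
B&=\|\delta\bc\|_{2,2}+\|\delta\bc\|_{4,4/3}
\end{align*}
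are finite. By \eqref{class} and \eqref{kato},
\[
\omega:=\|U\|_{4,4}+\|\tilde U\|_{4,4}+\|\bc\|_{2,2}+\sup_{t<T}\big(t\|U(t)\|^2_{H^1}\big)^{1/4}\to0\qquad\text{as }T\to0 .
\]
We may assume $\omega\le1$. The constants below may depend on $z$ and $\tilde z$, but not on $T$.

As $\delta d(0)=0$, Hardy's inequality gives $\|t^{-1}\delta d\|_{2,2}\le2A$. We combine this with $\|f\|^2_\infty\le C\|f\|\|f\|_{H^2}$ and $\|f\|_\infty^4\le C\|f\|\|f\|_{H^1}^2\|f\|_{H^2}$ to obtain
\[
\int_0^T\|\delta d\|_\infty^2\frac{dt}t\le CA^2,\qquad\int_0^T\|\delta d\|_\infty^4\frac{dt}t\le CA^4 .
\]
Since $\|\na U\|^2+\|U\|_4^4\le C\omega^4/t$, it follows that
\begin{equation}\label{hardy}
\big\||\delta d|(|\na U|+|U|^2)\big\|_{2,2}+\big\||\delta d||U|\big\|_{4,4}\le C\omega A .
\end{equation}

The potentials satisfy
\[
-\dv(\ve(\tilde d)\na\delta\Phi)=\delta\rho+\dv\big((\ve(\tilde d)-\ve(d))\na\Phi\big).
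\]
The orbit of $\tilde d$ is compact in $H^1$, so the matrices $\ve(\tilde d(t))$ have a common $VMO$ modulus. As $L_{4/3}\subset H^{-1}_4$, estimates \eqref{VMO} and \eqref{hardy} give $\|\na\delta\Phi\|_{4,4}\le C(B+\omega A)$. Hence
\[
\|\delta U\|_{4,4}\le C(A+B).
\]

The pair $(\delta v,\delta d)$ solves \eqref{sys2} with coefficients $\sS(\tilde d)$, $\sT(\tilde d)$, zero initial values, and remainders
\[
|R_i''|\le C|\delta d|(|\na U|+|U|^2)+C(|U|+|\tilde U|)|\delta U| .
\]
We test with $\delta v$ and $-\Delta\delta d$, use Lemma~\ref{lem:coer}, and read off $\pa_t\delta d$ from the equation. This gives
\[
A\le C\|(R_1'',R_2'')\|_{2,2}\le C\omega(A+B).
\]

Finally, $\pa_t\delta c_k=\dv(\cD_k\na\delta c_k+f_k)$ with zero flux on $\pa\Omega$, where
\[
f_k=\delta c_k(z_k\cD_k\na\tilde\Phi-\tilde v)+c_k(z_k\cD_k\na\delta\Phi-\delta v),\qquad\|f_k\|_{4/3,4/3}\le C\omega(A+B).
\]
Let $S(s)$ be the semigroup generated by $\dv(\cD_k^\top\na\,\cdot\,)$ with the conormal boundary condition. It is analytic on $L_2$ and $L_4$, and its generator has domain in $H^2$ and $H^2_4$, respectively. So for $s\le1$
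\[
\|\na S(s)\phi\|_4\le C\min\{s^{-1/2}\|\phi\|_4,\ s^{-3/4}\|\phi\|\}.
\]
Testing with $S(t-s)\phi$, $\phi\in C_c^\infty(\Omega)$, we obtain for almost every $t$
\begin{align*}
\|\delta c_k(t)\|_{4/3}&\le C\int_0^t(t-s)^{-1/2}\|f_k(s)\|_{4/3}\,ds,\\
\|\delta c_k(t)\|&\le C\int_0^t(t-s)^{-3/4}\|f_k(s)\|_{4/3}\,ds .
\end{align*}
The Hardy--Littlewood--Sobolev inequality yields $B\le C\omega(A+B)$.

Thus $A+B=0$ for small $T$. The argument can be restarted at any later time at which the two solutions agree, and the set of these times is closed. So $\tilde z=z$.

\emph{Step 5.} By uniqueness, $z$ does not depend on $(p,\mu)$, and the whole sequence converges in Step 2. The remaining assertions follow, since $X_{q,\mu}\subset X_{p,1}$ for $q>p$ and $\mu$ close to $1$.
\end{proof}

\section{Long-time behavior of solutions}\label{sec:long}

Given the masses $m_k$ and a potential $\Psi$, we write
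\[
b_k(\Psi)=m_k\,e^{-z_k\Psi}\Big/\int e^{-z_k\Psi}.
\]
A state $z_*$ with these masses is an equilibrium if $v_*=0$, $c_{*,k}=b_k(\Phi_*)$ and $h_*=0$; see \cite[Proposition 5.2]{DLS1}.

\begin{theorem}\label{thm:conv}
Let $n=2$, assume \eqref{coeff}, and let $z$ be the solution with initial value $z^0\in\cF$. There is an equilibrium $z_*$ such that, for every $p>4$ and suitable $C,\sigma>0$,
\[
\|z(t)-z_*\|_{X_{p,1}}\le Ct^{-\sigma},\qquad t\ge1 .
\]
If $\sum_kz_km_k=0$, then $\Phi_*=0$, $c_{*,k}=m_k/|\Omega|$, and $t^{-\sigma}$ can be replaced by $e^{-\sigma t}$.
\end{theorem}

We follow Simon's method \cite{Sim} and use the gradient inequality of Chill \cite{Chi} in the form of \cite[Theorem 1.2]{Rup}. Let $\mathcal V$ be a Banach space that is densely embedded in a Hilbert space $\mathcal H$. Let $\cG:\mathcal V\to\R$ be analytic, with analytic gradient $\cG':\mathcal V\to\mathcal H$. Suppose that $\cG'(u_*)=0$ and that $\cG''(u_*):\mathcal V\to\mathcal H$ is Fredholm of index zero. Then there is $\vartheta\in(0,1/2]$ such that, for $u$ near $u_*$ in $\mathcal V$,
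\begin{equation}\label{LS}
|\cG(u)-\cG(u_*)|^{1-\vartheta}\le C\|\cG'(u)\|_{\mathcal H}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Constants may now depend on the solution. The orbit $\{z(t):t\ge1\}$ is relatively compact in $X_{p,1}$, and $\Gamma$ is integrable. Choose $t_i\to\infty$ with $\Gamma(t_i)\to0$ and $z(t_i)\to z_*$. Then $v_*=0$, $h_*=0$ and $\na c_{*,k}+z_kc_{*,k}\na\Phi_*=0$. So $z_*$ is an equilibrium, and $E(z(t))$ decreases to $E_*=E(z_*)$.

\emph{Step 1: a reduced functional.} Let $w_*=(\na d_*)^\top d_*^\perp$ and $d_\varphi=\cos\varphi\,d_*+\sin\varphi\,d_*^\perp$. On $\mathcal V=H^2_N\times(H^2\cap H^1_0)$ define
\[
\cG(\varphi,\Psi)=\frac12\int\big(|w_*+\na\varphi|^2-\ve(d_\varphi)\na\Psi\cdot\na\Psi\big)+\sum_km_k\Big(\ln m_k-\ln\int e^{-z_k\Psi}\Big).
\]
Its gradient in $\mathcal H=L_2\times L_2$ is
\[
\cG'(\varphi,\Psi)=\begin{pmatrix}-\dv(w_*+\na\varphi)-\ve_a(d_\varphi\cdot\na\Psi)(d_\varphi^\perp\cdot\na\Psi)\\[2pt]\dv(\ve(d_\varphi)\na\Psi)+\sum_kz_kb_k(\Psi)\end{pmatrix}.
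\]
Both maps are analytic, since $H^2$ is an algebra and $H^1\subset L_4$. The point $(0,\Phi_*)$ is critical. There, $\cG''$ is a compact perturbation of ${\rm diag}(-\Delta,\dv(\ve(d_*)\na\,\cdot\,))$. So \eqref{LS} applies.

If $z=z(t)$ is close to $z_*$ in $X_{p,1}$, then $d=d_\varphi$ with $\varphi=\arcsin(d\cdot d_*^\perp)$, and $(\varphi,\Phi)$ is close to $(0,\Phi_*)$ in $\mathcal V$. Write $b_k=b_k(\Phi)$. Using $\int\rho\Phi=\int\ve(d)\na\Phi\cdot\na\Phi$, we find
\begin{gather*}
E(z)=\tfrac12\|v\|^2+\cG(\varphi,\Phi)+\sum_k\int c_k\ln(c_k/b_k),\\
\cG'(\varphi,\Phi)=\Big(-h\cdot d^\perp,\ \sum_kz_k(b_k-c_k)\Big).
\end{gather*}
We have $\int(c_k-b_k)=0$ and $\na(c_k/b_k)=\sqrt{c_k}\,j_k/b_k$. Poincar\'e's inequality with weight $b_k$ gives $\|c_k-b_k\|\le C\|j_k\|$. Also $0\le\int c_k\ln(c_k/b_k)\le\int(c_k-b_k)^2/b_k$. Hence
\begin{equation}\label{EG}
E(z)-E_*\le C\Gamma+\cG(\varphi,\Phi)-\cG(0,\Phi_*),\qquad\|\cG'(\varphi,\Phi)\|\le C\Gamma^{1/2}.
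\end{equation}
As $E(z)-E_*$ is bounded, \eqref{LS} yields, for $z(t)$ near $z_*$,
\begin{equation}\label{LS2}
(E(z)-E_*)^{1-\vartheta}\le C\Gamma^{1/2}.
\end{equation}

\emph{Step 2: convergence.} Let $|z|_-=\|\bc\|_{(H^1)'}+\|v\|_{V'}+\|d\|$. On the compact closure of the orbit, this norm induces the topology of $X_{p,1}$. By \eqref{sys1}, \eqref{stress} and $\rho\na\Phi=\sum_k(\sqrt{c_k}\,j_k-\na c_k)$, we have $|z_t|_-\le C\Gamma^{1/2}$ for $t\ge1$. If $E=E_*$ at some finite time, then $z$ is constant afterwards. Otherwise, as long as \eqref{LS2} holds,
\[
-\frac d{dt}(E-E_*)^\vartheta\ge\kappa\Gamma^{1/2}\ge\kappa|z_t|_- .
\]
Starting from $t_i$ with $i$ large, the solution therefore never leaves the neighborhood in which \eqref{LS2} holds, and
\[
|z(t)-z_*|_-\le C(E(z(t))-E_*)^\vartheta,\qquad\tfrac d{dt}(E-E_*)\le-\kappa(E-E_*)^{2-2\vartheta}.
\]
This gives algebraic decay if $\vartheta<1/2$ and exponential decay if $\vartheta=1/2$. Interpolation with the bound in $X_{q,1}$, $q>p$, transfers the decay to $X_{p,1}$.

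\emph{Step 3: zero total charge.} The function $\mathcal B(\Psi)=\sum_km_k\ln\int e^{-z_k\Psi}$ is convex, with $\mathcal B'(\Psi)=-\sum_kz_kb_k(\Psi)$. If $\sum_kz_km_k=0$, then $\mathcal B'(0)=0$. Hence $\mathcal B(\Phi)\ge\mathcal B(0)$ and $\int\Phi\sum_kz_kb_k\le0$. It follows that
\[
\ve_\perp\|\na\Phi\|^2\le\int\rho\Phi\le\sum_kz_k\int(c_k-b_k)\Phi,\qquad\text{so}\qquad\|\na\Phi\|\le C\Gamma^{1/2}.
\]
Thus $\Phi_*=0$, $\dv w_*=0$, and $\|\Delta\varphi\|\le\|h\|+\|g\|\le C\Gamma^{1/2}$. Consequently
\[
\cG(\varphi,\Phi)-\cG(0,0)\le\tfrac12\|\na\varphi\|^2\le C\Gamma .
\]
By \eqref{EG}, inequality \eqref{LS2} holds with $\vartheta=1/2$.
\end{proof}

\begin{remark}\label{rem:coeff}
The condition $\alpha_1\ge0$ can be replaced by $\alpha_1+\beta\ge0$. Indeed, this is all that Lemma~\ref{lem:coer} uses, and by \cite[Remark 3.3]{DLS1} it also suffices for the linear theory behind Theorem~\ref{thm:local}. Two substitutions then extend Theorems \ref{thm:main} and \ref{thm:conv} to all $\ve_\perp>0$, $\ve_\perp+\ve_a>0$ and all Leslie coefficients with
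\[
\gamma_1>0,\qquad\alpha_1+2\alpha_4+\beta>0,\qquad4\gamma_1(2\alpha_4+\beta)>(\gamma_2+\alpha_2+\alpha_3)^2 .
\]
This is exactly the range in which the planar Leslie dissipation is positive definite.

First, $Dd\otimes d+d\otimes Dd=D+(Dd\cdot d){\rm I}$ for traceless symmetric $2\times2$ matrices $D$. So replacing $(\alpha_4,\alpha_5,\alpha_6)$ by $(\alpha_4-s,\alpha_5+s,\alpha_6+s)$ only changes the pressure, and we may take $\alpha_4$ positive and as small as we like. Second, if $\ve_a<0$, we replace $d$ by $d^\perp$. Up to the pressure, this turns $(\ve_\perp,\ve_a,\alpha_2,\alpha_3,\alpha_5,\alpha_6)$ into $(\ve_\perp+\ve_a,-\ve_a,-\alpha_3,-\alpha_2,\alpha_6,\alpha_5)$.
\end{remark}

\section{Blow-up in three dimensions}

\begin{theorem}\label{thm:blowup}
Let $n=3$ and assume \eqref{coeff}. For all $\tau,\eta>0$ there is a smooth $z^0\in\cM_{p,\mu}$ with
\[
c_k^0>0,\qquad v^0=0,\qquad\|\bc^0\|_\infty+\|\na d^0\|\le\eta,\qquad T_+(z^0)\le\tau .
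\]
\end{theorem}

We fix $\tau\in(0,1]$ and $e\in\Sp^2$. We first show that a solution of small energy which survives until time $\tau$ has an almost constant director at that time. Step 2 below adapts the monotonicity argument of \cite{HLLW} to the Neumann condition and the electric stress.

\begin{proposition}\label{pro:flat}
There is $\eta_0>0$ such that every $z^0\in\cM_{p,\mu}$ with $T_+(z^0)>\tau$ and
\[
\eta:=\|\bc^0\|+\|v^0\|+\|d^0-e\|_{H^1}\le\eta_0
\]
satisfies $\|d(\tau)-e\|_\infty\le1$.
\end{proposition}

\begin{proof}
We write $o(1)$ for quantities that tend to zero as $\eta\to0$, uniformly over all such solutions.

\emph{Step 1: energy bounds.} By \eqref{meyers}, $\|\Phi\|_{C^\sigma(\bar\Omega)}\le C\|\bc\|$ for some $\sigma\in(0,1/4]$. Testing the Poisson equation with $\Phi c_k^2$ gives
\[
\|c_k\na\Phi\|^2\le C\big(\|\Phi\|_\infty\|\bc\|\|c_k\|_4^2+\|\Phi\|_\infty^2\|\na c_k\|^2\big)\le C\|\bc\|^2\|\bc\|_{H^1}^2 .
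\]
Hence $\frac d{dt}\|\bc\|^2+2\alpha\|\na\bc\|^2\le C\|\bc\|\|\bc\|^2_{H^1}$. By continuity, $\bc$ is $o(1)$ in $L_\infty(0,\tau;L_2)\cap L_2(0,\tau;H^1)$. In particular $\int c_k\ln c_k=o(1)$, and Proposition~\ref{pro:energy} shows that $\sup_t\|U\|+\int_0^\tau\Gamma\,dt=o(1)$. Since $\|d_t\|_1\le C\Gamma^{1/2}$, Poincar\'e's inequality gives $\sup_t\|d-e\|_{H^1}=o(1)$. We choose $t_0\in(0,\tau)$ with $\Gamma(t_0)=o(1)$.

\emph{Step 2: we show that $\|d(t_0)-e\|_{H^2}=o(1)$.} We work at time $t_0$ and put $\epsilon=\|h\|+\|\bc\|=o(1)$ and $\Omega_r=\Omega\cap B_r(x_0)$. Caccioppoli's inequality and the H\"older bound for $\Phi$ give
\begin{equation}\label{cacc}
\int_{\Omega_r}|\na\Phi|^2\le C\epsilon^2r^{1+2\sigma}.
\end{equation}
By the boundary conditions, $\Sigma\nu$ is parallel to $\nu$ on $\pa\Omega$. So by \eqref{stress}, every smooth field $\zeta$ tangent to $\pa\Omega$ satisfies
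\begin{equation}\label{station}
\int\Sigma:\na\zeta=-\int\big(h\cdot(\zeta\cdot\na d)+\rho\,\zeta\cdot\na\Phi\big).
\end{equation}
Let $r\le R\le r_0$, where $r_0=r_0(\Omega)$ is small. If $B_R(x_0)\subset\Omega$, put $\zeta_0=x-x_0$. If $x_0\in\pa\Omega$, put
\[
\zeta_0=x-x_0-\big((x-x_0)\cdot\na\mathfrak d-\mathfrak d\big)\na\mathfrak d,
\]
where $\mathfrak d$ is the signed distance to $\pa\Omega$. This field is tangent to $\pa\Omega$. In both cases $\zeta_0(x_0)=0$ and $\na\zeta_0={\rm I}+O(|x-x_0|)$.

Let $\phi$ be smooth and nonincreasing, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put $s=|x-x_0|/r$, $\theta=(x-x_0)/|x-x_0|$, $\zeta=\phi(s)\zeta_0$ and $I(r)=\int\phi(s)|\na d|^2$. Then $rI'=-\int s\phi'(s)|\na d|^2$ and
\[
\na\zeta=\phi\,{\rm I}+s\phi'\,\theta\otimes\theta+O(r)(\phi+s|\phi'|).
\]
Dropping the nonpositive term $\int s\phi'|\theta\cdot\na d|^2$, we get
\[
\int\big(\na d\odot\na d-\tfrac12|\na d|^2{\rm I}\big):\na\zeta\le\tfrac12(rI'-I)+Cr(I+rI').
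\]
By \eqref{station} and \eqref{cacc}, the left-hand side is at least
\[
-C\epsilon rI^{1/2}-C\epsilon^2r^{1+2\sigma}\ge-Cr^{1/2}I-C\epsilon^2r^{1+2\sigma}.
\]
Therefore $(I/r)'\ge-Cr^{-1/2}(I/r)-C\epsilon^2r^{2\sigma-1}$, and so $I(r)/r\le C(I(R)/R+\epsilon^2)$. A ball whose radius is at least the distance from its center to $\pa\Omega$ lies in a ball of twice the radius centered on $\pa\Omega$. Combining the two cases, we thus obtain
\[
\sup_{x_0\in\bar\Omega,\ r>0}\ \frac1r\int_{\Omega_r}|\na d|^2\le C(\|\na d\|^2+\epsilon^2)=o(1).
\]
Extend $d-e$ by even reflection across $\pa\Omega$ and cut it off. Since $\pa_\nu d=0$, the extension $f$ lies in $H^2(\R^3)$, with norm at most $C\|d-e\|_{H^2}$. By Poincar\'e's inequality, the last display and $\|d-e\|_3=o(1)$, its $BMO$ seminorm is $o(1)$. The inequality $\|\na f\|_{L_4}^2\le C\|f\|_{BMO}\|\na^2f\|_{L_2}$, see \cite{Str}, gives
\[
\|\na d\|_4^2\le o(1)\|d-e\|_{H^2}.
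\]
Likewise $\|\na\Phi\|_4^2\le C\|\Phi\|_\infty\|\Phi\|_{H^2}\le o(1)\|\Phi\|_{H^2}$. On the other hand, the definition of $h$ and Lemma~\ref{lem:ell}(a) give
\[
\|d-e\|_{H^2}+\|\Phi\|_{H^2}\le o(1)+C(\|\na d\|_4^2+\|\na\Phi\|_4^2).
\]
The claim follows by absorption.

\emph{Step 3: from $t_0$ to $\tau$.} Let $\mathbb H=L_{2,\sigma}\times H^1$ and $\mathbb V=V\times H^2_N$. On $\mathbb V$ consider the form
\[
\big((u,\varphi),(u',\varphi')\big)\mapsto\int\Big(\sS(e)[\na u,\Delta\varphi]:\na u'+\sT(e)[\na u,\Delta\varphi]\cdot(\Delta\varphi'-\varphi')\Big).
\]
It is bounded, and by Lemma~\ref{lem:coer} it is coercive up to a multiple of the inner product of $\mathbb H$. The associated operator in $\mathbb H$ therefore generates an analytic semigroup and has maximal $L_2$-regularity on bounded intervals \cite{dS}. On $\mathbb V\cap(H^2\times H^3)$ it acts as the linear part of \eqref{sys2} with coefficients frozen at $e$. By Lemma~\ref{lem:mixed}, its graph norm controls the norm of $H^2\times H^3$ there. Put
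\[
\mathcal N(t)=\|(v,d-e)\|_{L_\infty(t_0,t;H^1\times H^2)\cap L_2(t_0,t;H^2\times H^3)} .
\]
We subtract from $(v,d-e)$ the solutions of the Stokes problem and of the Neumann heat equation with the same values at $t_0$, and apply maximal regularity to the difference. By Step 2 and $\Gamma(t_0)=o(1)$, this gives
\[
\mathcal N(t)\le o(1)+C\|(\hat R_1,\hat R_2)\|_{L_2(t_0,t;H^1)},
\]
where $\hat R_1=R_1+(\sS(d)-\sS(e))[\na v,\Delta d]$ and $\hat R_2=R_2+(\sT(d)-\sT(e))[\na v,\Delta d]$. Here
\[
\|\hat R_i\|_{H^1}\le C\big(\|d-e\|_\infty\|(v,d-e)\|_{H^2\times H^3}+\|U\|_6\|U\|_{H^1_3}+\|U\|_6^3\big).
\]
As long as $\mathcal N\le1$, the matrix $\ve(d)$ is bounded in $H^1_6$, so that $\|\Phi\|_{H^2_q}\le C\|\bc\|_q$ for $q=2,3$. By Step 1, the norm of $U$ in $L_\infty(t_0,t;L_6)\cap L_2(t_0,t;H^1_3)$ is then at most $C\mathcal N+o(1)$. Hence $\mathcal N\le o(1)+C\mathcal N^2$. By continuity $\mathcal N(\tau)=o(1)$, and the assertion follows from $H^2\subset L_\infty$.
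\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Let $\mathsf H:\R^3\to\Sp^2$ be a smooth map that equals $e$ outside the unit ball and has Hopf invariant one. For small $\lambda>0$, let $\psi_\lambda$ be the map of Lemma~\ref{lem:data}, and define
\[
d^0_\xi(x)=\mathsf H\big((\psi_\lambda(x)-\xi)/\lambda\big),\qquad\xi\in\R^3 .
\]
Then $\pa_\nu d^0_\xi=0$, $|\na d_\xi^0|\le C/\lambda$, and $d^0_\xi=e$ outside $B_{2\lambda}(\xi)$. So $\|d^0_\xi-e\|_{H^1}^2\le C\lambda$. Let $v^0=0$, and let $\bc^0_\xi$ be given by Lemma~\ref{lem:data}(a) with $a_k=0$, so that $0<c^0_{\xi,k}\le C\lambda$. The resulting state $z^0_\xi\in\cM_{p,\mu}$ depends continuously on $\xi$ and is independent of $\xi$ for large $|\xi|$. We thus have a continuous family indexed by $\xi\in\R^3\cup\{\infty\}=\Sp^3$.

Fix $\lambda$ so small that all $z^0_\xi$ satisfy the smallness conditions of the theorem and of Proposition~\ref{pro:flat}. Suppose that $T_+(z^0_\xi)>\tau$ for every $\xi$, and fix $x_0\in\Omega$. By Theorem~\ref{thm:local}, the map
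\[
[0,\tau]\times\Sp^3\to\Sp^2,\qquad(t,\xi)\mapsto d_\xi(t,x_0),
\]
is continuous. At $t=0$ it has Hopf invariant $\pm1$. At $t=\tau$ it omits $-e$, by Proposition~\ref{pro:flat}, and hence is null-homotopic. This contradiction shows that $T_+(z^0_\xi)\le\tau$ for some $\xi$.
\end{proof}

\appendix

\section{Auxiliary results}\label{app:A}

Let $a$ be a bounded, symmetric, uniformly positive definite matrix field, and let $u\in H^1_0$ solve $-\dv(a\na u)=f$. By the theorems of Meyers \cite{Mey} and of De Giorgi \cite[Theorem 8.29]{GT}, there are $q>2$ and $\sigma>0$ with
\begin{equation}\label{meyers}
\|\na u\|_q\le C\|f\|_\infty,\qquad\|u\|_{C^\sigma(\bar\Omega)}\le C\|f\| .
\end{equation}
Here $q$, $\sigma$ and $C$ depend only on $\Omega$ and the ellipticity bounds. If $a\in VMO$, then for $2\le r<\infty$
\begin{equation}\label{VMO}
\|\na u\|_r\le C\|f\|_{H^{-1}_r},
\end{equation}
where $C$ depends in addition on $r$ and the $VMO$ modulus of $a$; see \cite{BW}.

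The next lemma follows from the classical method of tangential derivatives. We include the proof because we need constants that do not depend on a modulus of continuity of the coefficients.

\begin{lemma}\label{lem:ell}
The following estimates hold with constants that depend only on $\Omega$ and the ellipticity bounds.
\begin{enumerate}
\item[(a)] If $a\in H^1_4$ and $u\in H^2$, then $\|u\|_{H^2}\le C(\|f\|+\||\na a||\na u|\|)$.
\item[(b)] If $a\in C^2(\bar\Omega)$ and $u\in H^3$, then
\[
\|u\|_{H^3}\le C\big(\|f\|_{H^1}+\|(1+|\na a|)|\na^2u|\|+\|(1+|\na a|+|\na^2a|)|\na u|\|\big).
\]
\item[(c)] Let $\bA\in C^1(\bar\Omega;\mathcal L(\R^{n\times n}))$ satisfy $\bA F:F\ge\kappa|F|^2$ and $|\bA|\le1/\kappa$. If $v\in V\cap H^2$, $\pi\in H^1$ and $-\dv(\bA\na v)+\na\pi=f$, then
\[
\|v\|_{H^2}\le C(\|f\|+\||\na\bA||\na v|\|).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(c) Let $K$ denote the expression in parentheses, and normalize $\int\pi=0$. The energy estimate gives $\|\na v\|+\|\pi\|\le C\|f\|$. Put $S=\bA\na v-\pi{\rm I}$. For a smooth field $\zeta$ tangent to $\pa\Omega$, let $\pa_\zeta=\zeta\cdot\na$. Then $\pa_\zeta v\in H^1_0$ and $\|\dv\pa_\zeta v\|\le CK$. Moreover,
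\begin{gather*}
(\dv\pa_\zeta S)_i=-\pa_\zeta f_i+\pa_j\zeta_l\,\pa_lS_{ij},\\
\pa_\zeta S=\bA\na\pa_\zeta v-(\pa_\zeta\pi){\rm I}+O\big((1+|\na\bA|)|\na v|\big).
\end{gather*}
So $(\pa_\zeta v,\pa_\zeta\pi)$ solves the same Stokes system with a right-hand side of norm at most $CK$ in $H^{-1}$. Also $|\int\pa_\zeta\pi|\le C\|\pi\|$. The energy estimate for the Stokes system with prescribed divergence gives
\[
\|\na\pa_\zeta v\|+\|\pa_\zeta\pi\|\le CK .
\]
Finitely many such fields span all directions away from $\pa\Omega$, and all directions orthogonal to the extended normal $\nu$ in a collar of $\pa\Omega$. It remains to bound $b=\nu_j\nu_l\pa_j\pa_lv$ in the collar. The equation and $\pa_\nu\dv v=0$ show that
\[
-(\bA(b\otimes\nu))\nu+(\pa_\nu\pi)\nu\qquad\text{and}\qquad b\cdot\nu
\]
have $L_2$-norms at most $CK$ there. Multiplying the first expression by $b-(b\cdot\nu)\nu$ and using ellipticity bounds $b$.

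The proof of (a) is the same, without the pressure. For (b), apply (a) to $\pa_\zeta u$ and obtain $\pa_\nu^3u$ from the differentiated equation.
\end{proof}

\begin{lemma}\label{lem:mixed}
Let $d\in C^1(\bar\Omega;\Sp^{n-1})$, $u\in V\cap H^2$, $\varphi\in H^2_N\cap H^3$ and $\pi\in H^1$ satisfy
\[
\dv\sS(d)[\na u,\Delta\varphi]-\na\pi=f_1,\qquad\sT(d)[\na u,\Delta\varphi]=f_2 .
\]
Then, with $C$ independent of $d$,
\[
\|u\|_{H^2}+\|\varphi\|_{H^3}\le C\big(\|f_1\|+\|f_2\|_{H^1}+\||\na d|(|\na u|+|f_2|)\|+\|\varphi\|\big).
\]
\end{lemma}

\begin{proof}
Put $H_F=-\gamma_1\sT(d)[F,0]$ and $\bA F=\sS(d)[F,H_F]$. Since $\sT(d)[F,H_F]=0$, Lemma~\ref{lem:coer} gives $\bA F:F\ge\kappa|F|^2$. The second equation says that $\Delta\varphi=H_{\na u}+\gamma_1f_2$. Hence
\[
\sS(d)[\na u,\Delta\varphi]=\bA\na u+\gamma_1\sS(d)[0,f_2].
\]
Now apply Lemma~\ref{lem:ell}(c) to $u$, and then the $H^3$-estimate for the Neumann problem to $\varphi$.
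\end{proof}

Finally, we construct compatible initial data. Let $\chi$ be smooth with $0\le\chi(s)\le s$, $\chi=0$ near $0$ and $\chi(s)=s$ for $s\ge1$. For small $\lambda>0$, let $\psi_\lambda:\bar\Omega\to\bar\Omega$ move each point along the normal so that its distance $s$ to $\pa\Omega$ becomes $\lambda\chi(s/\lambda)$. Then $\pa_\nu\psi_\lambda=0$, $|\psi_\lambda(x)-x|\le\lambda$ and $|\na\psi_\lambda|\le C$.

\begin{lemma}\label{lem:data}
{\rm(a)} Let $d\in C^\infty(\bar\Omega;\Sp^{n-1})$ and $0\le a_k\in C_c^\infty(\Omega)$. For small $\lambda>0$ there are smooth $c_k>0$ with $\|c_k-a_k\|_\infty\le C\lambda$ that satisfy the no-flux condition for the potential determined by $(\bc,d)$. The constant $C$ and the threshold for $\lambda$ do not depend on $d$, and $\bc\in C^2$ depends continuously on $d\in C^3$.

{\rm(b)} Let $n=2$ and $z\in\cF$. There are smooth $z_i\in\cM_{p,\mu}$ with $z_i\to z$ in $L_1\times L_2\times H^1$ and $E(z_i)\to E(z)$.
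\end{lemma}

\begin{proof}
(a) By the second estimate in \eqref{meyers}, for small $\lambda$ the problem
\[
-\dv(\ve(d)\na\Phi)=\sum_kz_k(a_k+\lambda e^{-z_k\Phi}),\qquad\Phi|_{\pa\Omega}=0,
\]
is solved by contraction in a ball of $C(\bar\Omega)$ whose radius does not depend on $d$. By elliptic regularity, $\Phi$ is smooth and depends continuously on $d$. Put $c_k=a_k+\lambda e^{-z_k\Phi}$. Then $\mu_k=\ln\lambda$ near $\pa\Omega$.

(b) Smooth maps are dense in $H^1(\Omega;\Sp^1)$ by \cite{SU}. Composing them with $\psi_\lambda$, we see that the same is true of smooth maps with $\pa_\nu d=0$. We approximate $v$ by solenoidal test functions. By truncation and mollification we approximate $c_k$ in $L_1$ by functions $0\le a_k\in C_c^\infty(\Omega)$ whose entropies converge, and then we apply (a) with $\lambda$ small. Estimate \eqref{trud}, applied to the part of $\rho_i-\rho$ where $|\rho_i-\rho|>1$, shows that $\rho_i\to\rho$ in $H^{-1}$. Hence $\Phi_i\to\Phi$ in $H^1$, and the energies converge.
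\end{proof}

\section{Proof of the energy estimate}\label{app:B}

Since $P(d)\pa_id=\pa_id$, we have
\begin{align*}
\pa_j(\pa_id\cdot\pa_jd)&=\pa_id\cdot\Delta d+\tfrac12\pa_i|\na d|^2,\\
\pa_j\big(\pa_i\Phi\,(\ve(d)\na\Phi)_j\big)&=-\rho\,\pa_i\Phi+\tfrac12\pa_i\big(\ve(d)\na\Phi\cdot\na\Phi\big)-g\cdot\pa_id .
\end{align*}
Subtracting gives \eqref{stress}. By the Poisson equation,
\[
\frac d{dt}\,\frac12\int\ve(d)\na\Phi\cdot\na\Phi=\int(\rho_t\Phi-g\cdot d_t).
\]
As the masses are conserved and $d\cdot d_t=0$, it follows that
\[
\frac{dE}{dt}=\int\Big(v\cdot v_t-h\cdot d_t+\sum_k\mu_k\pa_tc_k\Big).
\]
We insert \eqref{sys1} and \eqref{stress}, and use $j_k=\sqrt{c_k}\na\mu_k$. The terms $\int h\cdot(v\cdot\na d)$ and $\int\rho\,v\cdot\na\Phi$ each occur twice, with opposite signs. What remains is
\[
\frac{dE}{dt}=-\int\Big(\sS(d)[\na v,h]:\na v+\sT(d)[\na v,h]\cdot h+\sum_k\cD_kj_k\cdot j_k\Big).
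\]
Proposition~\ref{pro:energy} now follows from Lemma~\ref{lem:coer}. \qed

\end{document}
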